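\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ic}{\mathcal{I}}
\newcommand{\oc}{\mathcal{O}}
\newcommand{\lc}{\mathcal{L}}
\newcommand{\kc}{\mathcal{K}}
\newcommand{\nc}{\mathcal{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Pt}{\mathbb{P}^3}
\newcommand{\Pq}{\mathbb{P}^4}
\newcommand{\eps}{\varepsilon}
\newcommand{\mx}{\mu_{\max}}

\title[Chern classes on $\Pt$.]{Gaps in the Chern classes of rank two globally generated vector bundles on $\Pt$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For large $c_1$, every topological rank two bundle on $\Pt$ with $(1+\eps)c_1^{5/3}\leq c_2\leq c_1^2/2-c_1^{3/2}$ has a globally generated algebraic structure. Both exponents are optimal.
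\end{abstract}

\maketitle

\section*{Introduction.}

Ellia \cite{El} found all the Chern classes of globally generated rank two bundles on the plane, and discovered that they have gaps. We take up the problem one dimension higher: \emph{for which $(c,y)$ does $\Pt$ carry a globally generated rank two bundle with $c_1=c$ and $c_2=y$?} (We work over $\bC$.)

Two conditions are immediate: $cy$ is even and $0\leq y\leq c^2/2$. To go further one cannot imitate the planar case. There, general stable bundles fill the middle of the range and a duality exchanges the two ends. On $\Pt$ the dual bundle has rank three. Moreover the Euler characteristic is negative once $y$ passes roughly $c^2/3$, so that even the existence of one section is a special property.

It turns out that there are gaps at both ends, for unrelated reasons. If $y$ is small, the bundle is unstable and its minimal section vanishes on a multiple curve, whose degree we bound from both sides. If $y$ is close to $c^2/2$, five sections define a family of lines $L_x\subset\Pq$, $x\in\Pt$. We show that $L_x$ lies on a hyperplane or on a smooth quadric whose coefficients have small degree in $x$. This forces $c^2/2-y$ to be close to a multiple of $c/8$. Between the two ends we construct bundles of every topological type, from disjoint unions of multiple curves.

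Following \cite{El}, we call $(c,y)$ \emph{effective} if a globally generated rank two bundle with these classes exists. If $0\leq y<c^2/4$ we write
$$y=t(c-t)+r,$$
where $t\leq c/2$ is the largest integer for which $r\geq0$.

\begin{theorem}\label{Thm}
Let $c>0$ and $0\leq y\leq c^2/2$ be integers, with $cy$ even.
\begin{enumerate}
\item Let $\eps>0$ and $c\geq c_0(\eps)$. Assume that
$$(1+\eps)\,c^{5/3}\leq y\leq \frac{c^2}{2}-c^{3/2},$$
or that $y<c^2/4$ and $\eps c\leq r\leq(1-\eps)\,t^3/(c+t)$. Then every topological rank two bundle with Chern classes $(c,y)$ has a globally generated algebraic structure.
\item If $(c,y)$ is effective and $y<c^2/4$, then $r\leq t^3/(c+t)$.
\item If $(c,y)$ is effective and $j:=c^2/2-y>0$, then
$$|\,j-nc/8\,|\leq A\,(j/c)^2$$
for some integer $n\geq1$. Here $A$ is an absolute constant.
\end{enumerate}
\end{theorem}

By (2) the threshold $c^{5/3}$ is sharp, constant included, and by (3) the exponent $3/2$ is sharp. The theorem does not give the exact list of gaps, but it gives their number asymptotically: $\frac34c^{5/3}$ for $c$ even and $\frac38c^{5/3}$ for $c$ odd (Section \ref{S:statement}). We also locate the first indecomposable bundle.

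\begin{theorem}\label{ThmSplit}
Let $F$ be an indecomposable nef rank two bundle on $\bP^n$, $n\geq3$, with Chern classes $(c,y)$.
\begin{enumerate}
\item If $c\geq12$, then $y(y+c)\geq c^3$. For every $c=s(s-1)\geq12$, equality holds for some indecomposable globally generated bundle on $\Pt$.
\item If $T^2-cT+y$ has real roots $\beta_1\geq\beta_2$, then $\beta_2^{\,n+1}>\beta_1^{\,n-1}$.
\end{enumerate}
\end{theorem}

Consequences for morphisms from $\Pt$ to $G(1,4)$ and for subcanonical curves are given in Section \ref{S:G}. The earlier classifications that we know of concern small $c_1$: see \cite{CE} for rank two and $c_1\leq5$, and \cite{ACM1}, \cite{ACM2} and their references for any rank. The case left open in \cite{CE} and \cite{ACM2} is $(5,12)$, where $j=1/2$; by (3), $j=1/2$ never occurs for large $c$. Without global generation, the existence of algebraic structures is due to Horrocks \cite{Ho} and Atiyah--Rees \cite{AR}.

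\section{General facts and a result of Atiyah and Rees.}\label{S:gen}

Let $F$ be a rank two bundle on $\Pt$ with Chern classes $(c,y)$. On $X=\bP(F)$ let $\xi$ be the tautological class and $h$ the pull-back of a plane. Then
\begin{equation}\label{segre}
\xi h^3=1,\quad \xi^2h^2=c,\quad \xi^3h=c^2-y,\quad \xi^4=c^3-2cy .
\end{equation}
So $y\leq c^2/2$ if $F$ is nef and $c>0$.

We use the following standard facts (\cite{OSS}, \cite{HL}, \cite{La}). A rank two bundle on $\bP^n$ with $c^2\geq4y$ is not stable, and if $c^2>4y$ it is not semistable. A bundle which splits on a plane splits. A globally generated torsion free sheaf on a smooth surface satisfies
\begin{equation}\label{surf}
0\leq c_2\leq c_1^2 .
\end{equation}
Indeed its double dual is nef, and so is the dual of the kernel of the evaluation map; hence both have $c_2\geq0$. Finally, on a smooth curve the maximal slope satisfies $\mx(S^iB)=i\,\mx(B)$, and it is compatible with finite covers.

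\begin{proposition}[Atiyah--Rees \cite{AR}]
Topological rank two bundles on $\Pt$ with classes $(c,y)$ exist exactly when $cy$ is even. There is one if $c$ is odd. If $c$ is even there are two, distinguished by a twist invariant $\alpha\in\mathbb{Z}/2$. For an algebraic bundle, $\alpha(F)\equiv(h^0+h^1)(F(-c/2-2))$.
\end{proposition}

\section{Subcanonical curves.}

\begin{definition}
An \emph{$e$-curve} is a non-empty locally complete intersection curve $W\subset\Pt$ with $\omega_W\simeq\oc_W(-e-4)$. It is \emph{cut out in degree $s$} if $\ic_W(\lfloor s\rfloor)$ is globally generated. If $e$ is even, its \emph{parity} is $\theta(W)=h^0(\oc_W(-e/2-2))\bmod 2$. Statements on the parity are void for $e$ odd.
\end{definition}

Since $2\chi(\oc_W)=(e+4)\deg W$, the number $e\deg W$ is even.

\begin{lemma}\label{serre}
Let $W$ be an $e$-curve of degree $w$ and let $s$ be an integer. There is a bundle $F$ with
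$$0\to\oc(e+s)\to F\to\ic_W(s)\to0,\qquad c=e+2s,\quad y=s(c-s)+w .$$
In any such sequence $4y-c^2=4w-e^2$, and $\alpha(F)-\theta(W)$ depends only on $e$. If $e+s\geq0$ and $W$ is cut out in degree $s$, then $F$ is globally generated.
\end{lemma}

\begin{proof}
This is Serre's construction. Since line bundles have no $H^1$ and no $H^2$, we get the last assertion and also $\alpha(F)\equiv\theta(W)+h^0(\oc(e/2-2))+h^0(\oc(-e/2-2))$.
\end{proof}

The next lemma is Horrocks' addition of bundles \cite{Ho}, with control of the degrees. The case of two elliptic quartics appears in \cite{CE}.

\begin{lemma}\label{union}
Let $W_i$ be finitely many $e$-curves, cut out in degrees $s_i$. The union of general translates of the $W_i$ is an $e$-curve cut out in degree $\sum s_i$. Degrees and parities add.
\end{lemma}

\begin{proof}
The translates are disjoint, so the ideal sheaf of the union is the product of their ideal sheaves.
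\end{proof}

Our building blocks are primitive multiple structures (\cite{Fe}, \cite{BF}).

\begin{lemma}\label{block}
Let $e\geq0$ and $l,k_1,k_2\geq1$. Put $K=k_1+k_2$ and assume that $d=(e+K)/l$ is an integer. There is an $e$-curve $W(l;k_1,k_2)$ of degree $(l+1)k_1k_2$, cut out in degree $\max\{d+K,(l+1)k_1,(l+1)k_2\}$. If $e$ and $l$ are even and $k_1=K/2-i$ with $i\geq0$, its parity is
$$a\,k_1k_2+\binom{K/2+1}{3}+\binom{i+1}{3},$$
where $a$ depends only on $l$ and $d$.
\end{lemma}

\begin{proof}
Let $C=\{u=v=0\}$ be a complete intersection of type $(k_1,k_2)$. Take forms $f,g$ of degrees $d+k_2$, $d+k_1$ with no common zero on $C$, and set
$$W=\{uf-vg=u^{l+1}=v^{l+1}=0\}.$$
Near $C$, on the surface $uf=vg$ of degree $d+K$, we have the section $\tau=u/g=v/f$ of $\oc(-d)$. Its zero scheme is $C$, and $W$ is the Cartier divisor $\tau^{l+1}=0$. This gives the degree, and by adjunction $\omega_W=\oc_W(K-ld-4)$.

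The powers of $\tau$ filter $\oc_W$, with quotients $\oc_C(\nu d)$, $0\leq\nu\leq l$. Sections of the twists of $\oc_C$ lift to forms, so
$$h^0(\oc_W(-e/2-2))=\sum_{|\nu|\leq l/2}h^0(\oc_C(K/2-2+\nu d)).$$
By Riemann--Roch and duality the terms $\pm\nu$ differ by $\nu dk_1k_2$. By the Koszul complex the middle term is $\binom{K/2+1}{3}-\binom{i+1}{3}$.
\end{proof}

\begin{remark}\label{extremal}
For $s\geq3$ and $e=s^2-3s$, the multiple line $W(s-1;1,1)$ has degree $s$ and is cut out in degree $s$. It gives a globally generated bundle with $c=s(s-1)$ and $y=s(s-1)^2$. This bundle is indecomposable, because a complete intersection has $e<0$.
\end{remark}

\section{The statement.}\label{S:statement}

Parts (1) and (2) of Theorem \ref{Thm} will be proved in a finer form.

\begin{theorem}\label{ThmEx}
Under the assumptions of Theorem \ref{Thm} (1), each topological type contains a bundle $F$ such that $F(-1)$ is globally generated.
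\end{theorem}

\begin{theorem}\label{ThmLow}
Let $F$ be a nef rank two bundle on $\Pt$ with $c_1=c$. Assume that a section of $F(s-c)$, with $s\leq c/2$, vanishes on a curve $W$ of degree $w>0$. Then $s\geq3$ and
$$\frac{c-s}{s-2}\leq w\leq\frac{s^3}{c+s}.$$
In particular $c\leq s(s-1)$.
\end{theorem}

Both bounds on $w$ are equalities in Remark \ref{extremal}.

Let us deduce Theorem \ref{Thm} (2), for nef bundles. If $F$ splits, then $r=0$. Otherwise, since $F$ is not semistable, its minimal section is as in Theorem \ref{ThmLow}, and $y=s(c-s)+w$. Hence $s\leq t$ and $r\leq w\leq s^3/(c+s)\leq t^3/(c+t)$.

Call $y$ a \emph{gap} if $0\leq y\leq c^2/2$, $cy$ is even and $(c,y)$ is not effective. Here is what Theorem \ref{Thm} says about gaps.

\begin{corollary}
Let $c\to\infty$. The largest gap below $c^2/4$ is $(1+o(1))c^{5/3}$. The smallest gap above $c^2/4$ is at distance of exact order $c^{3/2}$ from $c^2/2$. The number of gaps is $(\frac34+o(1))c^{5/3}$ for $c$ even and $(\frac38+o(1))c^{5/3}$ for $c$ odd.
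\end{corollary}

\begin{proof}
For $t=\lambda c^{2/3}$ with $\lambda$ bounded, $r$ takes $c+o(c)$ values. By (2), those above $\lambda^3c$ are not effective. By (1), all but $O(\eps c)$ of the others are effective, provided $cy$ is even. This gives the first assertion, and the last one because $\int_0^1(1-\lambda^3)\,d\lambda=3/4$. If $j\leq\eta c^{3/2}$ and $y$ is effective, then by (3) $j$ is within $A\eta^2c$ of a multiple of $c/8$. For small $\eta$ this excludes most such $j$.
\end{proof}

Three things remain to be done:
\begin{enumerate}
\item \emph{(Lower gaps)} Theorem \ref{ThmLow}, which also yields Theorem \ref{ThmSplit}.
\item \emph{(Upper gaps)} Theorem \ref{Thm} (3).
\item \emph{(Existence)} Theorem \ref{ThmEx}.
\end{enumerate}

\section{The proof (lower gaps).}

Let $F$ and $W$ be as in Theorem \ref{ThmLow} and put $e=c-2s\geq0$. Then $W$ is an $e$-curve with conormal bundle $F(-s)|_W$. Define the slope of a one-dimensional sheaf as $\chi/\deg$. Let $0=J_0\subset\dots\subset J_l=\oc_W$ be the Harder--Narasimhan filtration, with slopes $\mu_1>\dots>\mu_l$. The next lemma is an analogue of the connectedness of the spectrum \cite{BE}.

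\begin{lemma}\label{steps}
If $\mu_i>1$ and $\mu_{i+1}<e+3$, then $\mu_i-\mu_{i+1}\leq s-2$.
\end{lemma}

\begin{proof}
Put $J=J_i$ and $\oc_{W'}=\oc_W/J$; the curve $W'$ is Cohen--Macaulay. Let $C$ be an integral component of the support of $J$, of degree $d$. Subsheaves of $\oc_C$ have slope $\leq1$, so $J\to\oc_C$ is zero and $C\subset W'$. Let $\nu:\tilde C\to\Pt$ be the normalization of $C$, and $g$ its genus.

Put $M=L_2\nu^*\oc_{W'}$ and $T=L_1\nu^*\oc_{W'}$. As $\oc_{W'}$ has a locally free resolution of length two, $M$ is locally free, say of rank $a$. As $\oc_{W'}$ has rank $0$ and $c_1=0$, and $\nu^*\oc_{W'}=\oc_{\tilde C}$, the sheaf $T$ has rank $a+1$ and degree $\deg M$. We have an exact sequence
$$\nu^*F(-s)=L_1\nu^*\oc_W\to T\to\nu^*J\to0 .$$
Let $Q$ be the image of the first map and $b\geq1$ the rank of $\nu^*J$. Then $Q$ has rank $a+1-b$ and degree $\deg M-\deg\nu^*J$.

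Let $\bar J$ be $\nu^*J$ modulo torsion. The map $J\to\nu_*\bar J$ is generically onto, so $\chi(\bar J)\geq\mu_ibd$. Hence $\deg\nu^*J\geq b(\mu_id+g-1)\geq bd(\mu_i-1)$.

By duality $R\mathcal{H}om(\nu_*\omega_{\tilde C}(4),\oc)=\nu_*\oc_{\tilde C}[-2]$, so that
$$\nu_*M=\mathcal{H}om(\nu_*\omega_{\tilde C}(4),\oc_{W'}).$$
At the generic point of $C$, the evaluation $\nu_*(M\otimes\omega_{\tilde C}(4))\to\oc_{W'}$ is the inclusion of the socle. Thus $a\geq1$ and the evaluation is injective. It follows that $\deg M+a(g-1+4d)\leq\mu_{i+1}ad$, whence $\deg M\leq ad(\mu_{i+1}-3)$.

Altogether
$$(\deg Q)/d\leq a(\mu_{i+1}-3)-b(\mu_i-1).$$
If $Q$ has rank $0$, then $b=a+1$ and the right hand side is negative, which is absurd. If $Q$ has rank $2$, then $Q=\nu^*F(-s)$ and $a=b+1$; we get $e<\mu_{i+1}-3$, against the assumption. So $Q$ has rank $1$ and $a=b$. Since $F$ is nef, $\deg Q\geq-sd$. Therefore $a(\mu_i-\mu_{i+1}+2)\leq s$.
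\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmLow}]
If $C$ is an integral component of $W$, then $\oc_C$ is a quotient of $\oc_W$ and $\omega_C(e+4)$ is a subsheaf of it. So $\mu_l\leq1$ and $\mu_1\geq e+3$. By Lemma \ref{steps}, $[1,e+3]$ is covered by at most $l-1\leq w-1$ intervals of length $\leq s-2$. Hence $s\geq3$ and $e+2\leq(w-1)(s-2)$, that is $c-s\leq w(s-2)$.

The class $\xi-(c-s)h$ is effective and $y=s(c-s)+w$. By \eqref{segre},
$$0\leq\xi^3(\xi-(c-s)h)=s^3-w(c+s).$$
The two bounds give $c^2-s^2\leq s^3(s-2)$, that is $c\leq s(s-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSplit}]
(1) We may assume $n=3$. If $y\geq c^2/4$ the inequality follows from $c\geq12$. Otherwise apply Theorem \ref{ThmLow} to the minimal section. Write $c=\lambda(\lambda-1)$ with $\lambda\geq4$ real. Then $\lambda\leq s\leq c/2$ and $y\geq\varphi(s):=s(c-s)+(c-s)/(s-2)$. We have $\varphi(\lambda)=c(\lambda-1)$ and
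$$\varphi(s)-\varphi(\lambda)=\frac{s-\lambda}{s-2}\,\bigl((c-s-\lambda)(s-2)-(\lambda+1)\bigr).$$
The factors $c-s-\lambda$ and $s-2$ are at least $2$, so their product is at least their sum $\lambda^2-2\lambda-2>\lambda+1$. Thus $y\geq c(\lambda-1)$ and $y(y+c)\geq c^3$. Equality holds in Remark \ref{extremal}.

(2) The minimal section of $F$ lies in $H^0(F(-b))$ with $b\geq c/2$. Put $s=c-b$ and $w=y-bs>0$. Restricting to a general $\Pt$ we get $b<ws$. On $\bP(F)$ the numbers $p_k=\xi^k(\xi-bh)h^{n-k}$, $0\leq k\leq n$, are non-negative. They are the coefficients of
$$\frac{1-bT}{1-cT+yT^2}=\Bigl(1-sT+\frac{wT^2}{1-bT}\Bigr)^{-1}.$$
So $p_0=1$ and $p_k=sp_{k-1}-w\sum_{i=0}^{k-2}b^ip_{k-2-i}$. Hence $p_k\leq s^k$ and $0\leq p_n\leq s^n-wb^{n-2}$. This gives $b^{n-1}<s^{n+1}$. Finally $s<\beta_2\leq\beta_1<b$, because $y>bs$.
\end{proof}

\section{The proof (upper gaps).}

Let $F$ be globally generated, with $j=c^2/2-y>0$. Fix a sufficiently small absolute constant $\eps_0>0$. If $j>\eps_0c^2$, Theorem \ref{Thm} (3) holds with $n=\lceil8j/c\rceil$ and $A=\eps_0^{-2}$. So assume $j\leq\eps_0c^2$. The constants in $O(\cdot)$ are absolute and do not depend on $\eps_0$.

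Choose a surjection $V\otimes\oc\to F$ with $\dim V=5$, and define $G$ by
$$0\to F^*\to V^*\otimes\oc\to G\to0 .$$
Its Chern classes are $c$, $\delta:=c^2/2+j$ and $z:=2cj$. The fibre $F^*_x$ defines a line $L_x$ in the space $\Pq$ of one-dimensional subspaces of $V^*$. The variety $X=\{(x,p)\mid p\in L_x\}\subset\Pt\times\Pq$ is the zero locus of a section of $G\boxtimes\oc(1)$. By \eqref{segre}, $X\to\Pq$ is generically finite of degree $z$. Put
$$m=z/\delta\leq4j/c,\qquad\rho=(24\eps_0)^{1/3}c .$$
Then $m\leq\rho$ and $(12z)^{1/3}\leq\rho$, and $\rho/c$ is as small as we wish.

We first check that an equation of $X$ which is linear or quadratic in $p$, and of small degree in $x$, gives what we want.

\begin{lemma}\label{linear}
If there is a non-zero map $G\to\oc(\sigma)$ with $\sigma\leq c/4$, then Theorem \ref{Thm} (3) holds for $F$.
\end{lemma}

\begin{proof}
The map is given by five forms, which we may assume have no common factor. Since $X$ dominates $\Pq$, $\sigma\geq1$. On a resolution of their base locus we get a surjection $G\to\oc(D)$, with $D$ nef, $Dh^2=\sigma$ and $\sigma h-D$ effective. Thus $0\leq D^3\leq\sigma D^2h\leq\sigma^3$. From $c_3(G^*(D))=0$ we get $z=\delta\sigma-cD^2h+D^3$, so
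$$\delta\sigma-c\sigma^2\leq2cj\leq\delta\sigma .$$
Hence $\sigma\leq8j/c$ and $j=\sigma c/4+O(j^2/c^2)$.
\end{proof}

\begin{lemma}\label{quadric}
Let $Q$ be a symmetric bilinear form on $V^*$ whose entries are forms of degree $\sigma\leq\rho$ in $x$, with no common factor. If $\det Q\neq0$ and $F^*$ is isotropic, then Theorem \ref{Thm} (3) holds for $F$.
\end{lemma}

\begin{proof}
Again $\sigma\geq1$. Fix a general $p\in V^*$. The scheme $Z=\{x\mid p\in L_x\}$ consists of $z$ reduced points, at which $\det Q\neq0$. Consider the section $(Q(p,\cdot),Q(p,p))$ of $E=F(\sigma)\oplus\oc(\sigma)$.

Near a point of $Z$ choose an analytic frame of $V^*\otimes\oc$ in which $Q=a_1b_1+a_2b_2+u^2$ and $F^*=\{b_1=b_2=u=0\}$. In terms of the coordinates of $p$, the ideal of $Z$ is $(b_1,b_2,u)$ and that of our section is $(b_1,b_2,u^2)$. So each point of $Z$ is a zero of length two.

Let $Y$ be the rest of the zero scheme. Over $Y$, the bundle $F^*$ and the vector $p$ span an isotropic subbundle of rank three, so $\det Q\in\ic_Y$. Hence $Y$ is contained in the curve $Y_0=\{\det Q=Q(p,p)=0\}$, a complete intersection of type $(5\sigma,\sigma)$ disjoint from $Z$. Moreover $\ic_Y$ is generated by $\det Q$ and the image of $E^*$, so $\ic_Y(d)$ is globally generated for $d=c+\sigma$.

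On a common resolution of $\ic_Y$ and $\ic_{Y_0}$, let $B\leq B_0$ be the divisors they define. The classes $dh-B_0$, $dh-B$, $dh$ are nef, with effective successive differences. Therefore
$$d^2-5\sigma^2\leq(dh-B)^2h\leq d^2,\qquad d^3-15\sigma^2d\leq(dh-B)^3\leq d^3 .$$
As $Bh^2=0$, we get $B^2h=O(\sigma^2)$ and $B^3=O(c\sigma^2)$. So
$$4cj=2z=c_3(E(-B))=\sigma y+O(c\sigma^2).$$
Since $\sigma/c$ is small, $\sigma=O(j/c)$ and $j=\sigma c/8+O(j^2/c^2)$.
\end{proof}

It remains to produce such an equation. Let $\ell\subset\Pq$ be a general line and $\pi:\Gamma\to\ell$ its preimage in $X$. The curve $\Gamma$ is smooth and irreducible, and its normal bundle in $\Pt\times\ell$ is $N=G(\xi)|_\Gamma$. \emph{Degrees and slopes on $\Gamma$ will be divided by $\delta$.} Thus $h$ has degree $1$ and $\xi$ has degree $m$.

\begin{lemma}\label{caseA}
If $G|_\Gamma$ has a rank two quotient bundle of degree $\leq c/8$, then the assumption of Lemma \ref{linear} holds.
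\end{lemma}

\begin{proof}
The kernel $\lc$ has degree $\geq7c/8$, and the quotient, being nef, has $\mx\leq c/8$. So $\lc$ is the maximal destabilizing subbundle. We now use the Grauert--M\"ulich argument (\cite{HL}, \S3.1). The total space of the curves $\Gamma$ is a $\Pt$-bundle over $X$, whose relative tangent bundle restricts to $\oc(-\xi)^3$ on $\Gamma$. The derivative of $\lc$ along the fibres is a map $\lc(-\xi)^3\to G|_\Gamma/\lc$, which is zero by slopes. So $\lc$ comes from a saturated subsheaf $\oc(bh-a\xi)\subset G$ on $X$. Restricting to a line $L_x$ we see that $a\geq0$.

The quotient has first Chern class $q=\beta h+a\xi$, with $\beta=c-b$, and second Chern class $\delta h^2-(ch-q)q$. Put $\theta=\beta+am$, so that $0\leq\theta\leq c/8$. On the preimage of a general plane of $\Pq$, \eqref{surf} and \eqref{segre} give
$$\delta c\geq(c-\beta)(\beta c+a\delta)-a\theta\delta\geq a\Bigl(\frac{7c}{8}(\delta-mc)-\frac{c\delta}{8}\Bigr).$$
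As $mc\leq8\eps_0\delta$, we get $a\leq1$. Multiplying by a section of $F$ if $a=0$, we obtain a non-zero map $\varphi:F^*(b)\to G$ on $\Pt$, with $b\geq7c/8$.

Suppose $\varphi$ has rank one, and let $\oc(b')\subset G$ be the saturation of its image. Then $\xi-(b-b')h$ is effective, so $b'\geq b-m$. By \eqref{surf}, applied to $G/\oc(b')$ on a general plane, $\delta\leq c(c-b')<c^2/2$, which is false. So $\varphi$ has rank two. Then $\Lambda^2\varphi$ is a non-zero section of $G^*(2c-2b)$, and $2c-2b\leq c/4$.
\end{proof}

\emph{From now on every rank two quotient bundle of $G|_\Gamma$ has degree $>c/8$.} The next proof borrows the auxiliary polynomials and slope estimates of Diophantine approximation.

\begin{lemma}\label{unique}
There is an irreducible form $P(x;p)$ of bidegree $(\sigma,k)$, with $\sigma\leq\rho$ and $km\leq\rho$, which vanishes on $X$ and has the following properties.
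\begin{enumerate}
\item $dP$ spans generically a line subbundle $N'\subset N^*$, and $\nc=N^*/N'$ satisfies $\mx(\nc)\leq-c/8+2\rho$.
\item $P$ divides every form which vanishes on $X$ and has degree $\leq c/1000$ in $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first work on $\Pt\times\ell$. If $B$ is a bundle on $\Gamma$, a line subbundle $\oc_\ell(a)$ of $\pi_*B(dh)$ gives a non-zero map $\oc(a\xi-dh)\to B$. Hence
\begin{equation}\label{push}
\mx(\pi_*B(dh))\leq(d+\mx(B))/m .
\end{equation}
Let $\kc_d$ be the kernel of $H^0(\oc_{\Pt}(d))\otimes\oc_\ell\to\pi_*\oc_\Gamma(dh)$, and let $H(d)\leq z$ be the rank of this map. Subsheaves of $\kc_d$ have degree $\leq0$. So by \eqref{push}
\begin{equation}\label{quot}
\text{every quotient of $\kc_d$ has degree }\geq-H(d)\,d/m .
\end{equation}

For $d=\lfloor(12z)^{1/3}\rfloor$ the rank of $\kc_d$ is at least $z$, so $\kc_d$ has a summand of degree $\geq-d/m$. Thus some non-zero form $P$ on $\Pt\times\ell$, of bidegree $(\sigma,k)$ with $\sigma,km\leq\rho$, vanishes on $\Gamma$. Take $\sigma+k$ minimal. Then $P$ is irreducible, $\sigma\geq1$, and some $\partial P/\partial x_i$ is not zero on $\Gamma$.

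Let $D$ be the zero divisor of $dP:\oc_\Gamma(-\sigma h-k\xi)\to N^*$. Since $N$ is nef, $-2\rho\leq\deg N'\leq0$ and $\deg D\leq2\rho$. Subbundles of $N^*$ of rank two or three have degree $<-c/8$. This gives (1), and also $\mx(\nc(D))\leq-c/10$.

Let $\kc'\subset\kc_d$ be the subsheaf of multiples of $P$. The hypersurface $P=0$ is smooth at the generic point of $\Gamma$. Filter $\kc_d/\kc'$ by the order of vanishing at this point. We claim that the leading term of an element $R$ of order $i\geq1$ is a section of $S^i(\nc(D))(dh)$. Indeed, in local coordinates the vector fields $(\partial_aP)\partial_b-(\partial_bP)\partial_a$ are tangent to the hypersurface, and their images in $N$ generate $\nc^*(-D)$. Applying $i$ of them to $R$ gives a regular function, whose restriction to $\Gamma$ is the value of the polarized leading term. This proves the claim. From \eqref{push} and \eqref{quot} we get
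\begin{equation}\label{rank}
(c/10-d)\,\mathrm{rk}(\kc_d/\kc')\leq H(d)\,d .
\end{equation}

Let $H_\sigma\geq H$ be the Hilbert function of a surface of degree $\sigma$. For $d_0\geq\sigma$ we have $H_\sigma(d_0)\geq\sigma d_0^2/6$ and $H_\sigma(2d_0)\leq6\sigma d_0^2$. Take $d_0=\lfloor c/1000\rfloor$ and $d=2d_0$. Suppose that an element of $\kc_{d_0}$ is not divisible by $P$. Its multiples show that $\mathrm{rk}(\kc_d/\kc')\geq H_\sigma(d_0)\geq H(d)/36$. Then \eqref{rank} gives $c/10\leq37d$, which is false.

So, up to degree $d_0$, the general fibre of $X\to\Pq$ has Hilbert function $H_\sigma$. Hence in these degrees the ideal of the generic fibre is generated by a single form. Clearing denominators we get an irreducible form on $\Pt\times\Pq$ satisfying (2). Its coefficients, as forms in $p$, have no common zero on the general line $\ell$. So its restriction is a constant multiple of $P$, and its bidegree is $(\sigma,k)$.
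\end{proof}

We need a classical theorem of Fubini (\cite{IL}, \S3.9): \emph{an irreducible hypersurface of $\Pq$ is a quadric if, at a general point, its second fundamental form is non-degenerate and divides its cubic form.}

\begin{lemma}\label{fubini}
For general $x$, the hypersurface $Y_x=\{P(x;\cdot)=0\}\subset\Pq$ is a hyperplane or a smooth quadric.
\end{lemma}

\begin{proof}
Since $X\to\Pt$ is smooth and $dP\neq0$ on $X$, the hypersurface $Y_x$ is smooth at the general point of $L_x$. The geometric components of the generic $Y_x$ are conjugate over $\bC(\Pt)$, and $L_x$ is defined over this field. So each of them contains $L_x$, and $Y_x$ is integral.

On $\Gamma$ let $T=(V^*\otimes\oc)/\oc(-\xi)$, a nef bundle of degree $m$. It contains the line bundle $\Lambda=F^*/\oc(-\xi)$, of degree $m-c$. Expand $P(x;p+v)=\sum P_i(v)$, where $P_i$ is a form of degree $i$ with values in $\oc(\sigma h+(k-i)\xi)$. By Euler's identity, $P_1$ is a linear form on $T$; let $H$ be its kernel, of rank three. Likewise $P_2$ is a quadratic form on $H$, and $P_3$ is a cubic form on $H$ defined modulo $P_2$. These are the second fundamental form and the cubic form of $Y_x$ at $p$. Since $L_x\subset Y_x$, we have $\Lambda\subset H$, and both forms vanish on $\Lambda$. Note that $(H/\Lambda)^*=\nc(\xi)$.

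Subbundles of $H$ have degree $\leq m$, and $\deg H\geq-2\rho$. So all Harder--Narasimhan slopes of $H$ are $O(\rho)$. We will use this as follows. Let $B$ be $H$ or $H^*$, and let $\mathcal{A}\to S^iB$ be a non-zero map from a line bundle of degree $O(\rho)$, with $i\leq6$. If a line subbundle $\lc\subset B$ generically divides the image, the map factors through $\lc\otimes S^{i-1}B$. Therefore $\deg\lc\geq-O(\rho)$.

Suppose $P_2$ has generic rank one or two. On a cover of $\Gamma$ of degree at most two it is a product of linear forms, one of which vanishes on $\Lambda$. So $\mx((H/\Lambda)^*)\geq-O(\rho)$, against Lemma \ref{unique} (1).

Suppose $P_2$ has generic rank three and does not divide $P_3$. The resultant $u\mapsto\mathrm{Res}(P_2,P_3,u)$, $u\in H^*$, is a non-zero section of
$$S^6H\otimes(\det H)^{-6}(5\sigma h+(5k-12)\xi).$$
It is the product of the six common zeros of $P_2$ and $P_3$, so it is divisible by $\Lambda$. Hence $m-c\geq-O(\rho)$, which is false.

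So, on $X$, either $P_2\in(P_1)$, or $P_2$ is generically non-degenerate on $H$ and $P_3\in(P_1,P_2)$. In the first case the map $V\oplus\bC\to S^2V$ given by $(P_1,P_2)$ has rank $\leq5$. In the second case the map $S^2V\oplus V\oplus\bC\to S^3V$ given by $(P_1,P_2,P_3)$ has rank $\leq19$. The minors expressing this have degree at most $20\sigma\leq c/1000$ in $x$. By Lemma \ref{unique} (2) they vanish wherever $P$ does. So the same alternative holds at a general point of $Y_x$. In the first case $Y_x$ is a hyperplane. In the second it is a quadric by Fubini's theorem, smooth because $P_2$ is non-degenerate.
\end{proof}

By Lemmas \ref{caseA} and \ref{fubini}, one of Lemmas \ref{linear} and \ref{quadric} always applies. This proves Theorem \ref{Thm} (3).

\section{The proof (existence).}

We must build $e$-curves of prescribed degree and parity, cut out in low degree. Twelve blocks are enough to fill an interval of degrees.

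\begin{lemma}\label{twelve}
Let $e\geq0$, let $l\geq2$ be even and let $\kappa\geq20\sqrt l$ be real. Assume there are integers $K,K'\in[\kappa,1.01\kappa]$ with $l\mid e+K$ and $l+1\mid e+K'$. Put $U=(3l+4)\kappa^2$. If $0.95U\leq w\leq0.99U$ and $ew$ is even, there are $e$-curves of degree $w$, of either parity, cut out in degree $12e/l+25l\kappa$.
\end{lemma}

\begin{proof}
Put $M=\lfloor K^2/4\rfloor$ and $M'=\lfloor K'^2/4\rfloor$. If $k_1=\lfloor K/2\rfloor-i$ and $k_2=K-k_1$, then $k_1k_2$ is $M-i^2$ for $K$ even and $M-i(i+1)$ for $K$ odd. Take eight curves $W(l;k_1,k_2)$ with $k_1+k_2=K$ and four curves $W(l+1;k_1,k_2)$ with $k_1+k_2=K'$. By Lemma \ref{union} their union is cut out in the required degree. Its degree is
$$w_0-(l+1)J-(l+2)J',\qquad w_0=8(l+1)M+4(l+2)M',$$
where $J$ and $J'$ are the sums of the terms $i^2$, or $i(i+1)$, in the two groups.

Every natural number is a sum of four squares and of three triangular numbers. So $J'$ can be any even number in $[0,2l]$, as $2l<M'$. Likewise $J$ can be any number with $4\leq J<M$, provided it is even when $K$ is odd. Note that $K\equiv e\bmod2$. If $e$ is even, we give the first four curves the values $i=2,0,0,0$ or $i=1,1,1,1$, and represent $J-4$ with the next four. By Lemma \ref{block} the two choices have different parities.

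Put $R=w_0-w$. From $U-(3l+4)\leq w_0\leq1.0201\,U$ we get
$$7l^2\leq R\leq0.0701\,U<(l+1)M .$$
Since $l+1$ is odd, there is an even $J'\in[0,2l]$ with $(l+2)J'\equiv R\bmod(l+1)$. Then $J=(R-(l+2)J')/(l+1)$ satisfies $4\leq J<M$ and $J\equiv w\bmod2$, as needed.
\end{proof}

\begin{corollary}\label{crude}
If $e\geq1$, $w\geq10^8e$ and $ew$ is even, there are $e$-curves of degree $w$, of either parity, cut out in degree $56\,e^{1/6}w^{1/2}$.
\end{corollary}

\begin{proof}
Take $l=2\lceil e^{1/3}\rceil\leq4e^{1/3}$ and define $\kappa$ by $w=0.97U$. Then $200l\leq\kappa\leq\sqrt{w/l}$. The first inequality shows that $K$ and $K'$ exist, and the second gives the bound.
\end{proof}

To reach the sharp constant we must control the residue of $e$ modulo $l$.

\begin{lemma}\label{equi}
Fix $0<x_1<x_2$ and let $l$ run over the even integers in $[x_1e^{1/3},x_2e^{1/3}]$. As $e\to\infty$, the points $(e/l,\,e/(l+1))$ become equidistributed modulo $\mathbb{Z}^2$.
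\end{lemma}

\begin{proof}
Put $N=e^{1/3}$. Fix integers $(a,b)\neq(0,0)$ and let $f(x)=ae/(2x)+be/(2x+1)$, for $x_1N\leq 2x\leq x_2N$. If $a+b\neq0$, then $|f'''|\asymp1/N$. If $a+b=0$, then $|f''|\asymp1/N$. By van der Corput's third and second derivative estimates (\cite{Ti}, Theorems 5.11 and 5.9), $\sum_x\exp(2\pi if(x))$ is $O(N^{5/6})$ in the first case and $O(N^{1/2})$ in the second. We conclude by Weyl's criterion.
\end{proof}

\begin{proposition}\label{sharp}
Let $\eta>0$ and let $e$ be large in terms of $\eta$. If $\eta e\leq w\leq3e$ and $ew$ is even, there are $e$-curves of degree $w$, of either parity, cut out in degree $(1+\eta)(ew)^{1/3}$.
\end{proposition}

\begin{proof}
By compactness it is enough to treat a sequence of pairs with $e\to\infty$ and $w/e\to\lambda_0>0$. Put $N=e^{1/3}$. Fix $L\geq2$ such that $\lambda:=\lambda_0-2.9L^{-3}>0$ and $40/L<\eta\lambda_0^{1/3}$.

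By Lemma \ref{equi} we can choose $l=(\lambda^{-1/3}+o(1))N$ with $-e/l\equiv2\lambda+o(1)$ modulo $1$. So there is an integer $K=(2\lambda+o(1))l$ with $l\mid e+K$. The curve $W_1=W(l;\lfloor K/2\rfloor,\lceil K/2\rceil)$ has degree $(\lambda+o(1))e$ and is cut out in degree $(\lambda^{1/3}+o(1))N^2$. The missing degree is $w'=(2.9+o(1))L^{-3}e$, and $ew'$ is even.

By Lemma \ref{equi} again, there is an even $l\in[LN,1.001LN]$ such that the fractional parts of $-e/l$ and $-e/(l+1)$ lie in $[L^{-3},1.005L^{-3}]$. So the residues of $-e$ modulo $l$ and $l+1$ lie in $[\kappa,1.01\kappa]$, where $\kappa=N/L^2$. Lemma \ref{twelve} applies to $w'$. It gives curves $W_2$ of either parity, cut out in degree $38N^2/L$. We take the union of $W_1$ and $W_2$ as in Lemma \ref{union}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmEx} for $y<c^2/4$]
We may assume $\eps\leq1/2$. For an integer $s$ with $1\leq s\leq t$, put $e=c-2s$ and $w=y-s(c-s)$. Then $ew\equiv cy\equiv0\bmod2$. By Lemma \ref{serre} it suffices to find, for some $s$, $e$-curves of degree $w$ and either parity cut out in degree $s-1$. Note that $r\leq c-2t$.

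Suppose $t\geq10^6c^{2/3}$. Take $s=t-a$ with $a=2\cdot10^8$. Then $w=r+a(c-2t+a)$ lies between $10^8e$ and $(a+1)e$. Corollary \ref{crude} concludes, since $56\sqrt{a+1}<9\cdot10^5$.

Suppose $t<10^6c^{2/3}$. We will take $s=t$ or $s=t-1$, so that $e=c-o(c)$. If $\eps c\leq r\leq(1-\eps)t^3/(c+t)$, take $s=t$; then $ew\leq(1-\eps)s^3$. If $y\geq(1+\eps)c^{5/3}$, take $s=t$ when $r\geq\eps c$ and $s=t-1$ otherwise; then $ew\leq(1+\eps)c^2$, while $s\geq(1+\eps)c^{2/3}-2$. In every case $\eps e\leq w\leq3e$ and $s\to\infty$ with $c$. Proposition \ref{sharp}, with $\eta$ small in terms of $\eps$, concludes.
\end{proof}

For the remaining range we use the twist invariant $D=4y-c^2$. Its possible values are the integers $D\equiv0\bmod4$ and $D\equiv7\bmod8$. Let $\gamma(D)$ be the least integer such that, for each value of $\alpha$, some globally generated bundle with invariants $D,\alpha$ has $c_1\leq\gamma(D)$.

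Corollary \ref{crude}, with $w=(D+e^2)/4$ and $e\equiv D\bmod2$ large, shows that $\gamma(D)$ is finite. With $e\in\{1,2\}$ it shows that $\gamma(D)=O(\sqrt D)$ as $D\to+\infty$. The case just proved gives
\begin{equation}\label{gamma}
\gamma(D)\leq(1+o(1))\sqrt{|D|}
\end{equation}
as $D\to-\infty$.

The next construction, applied to a split bundle, gives Ein's generalized null correlation bundles \cite{Ein}. For instantons see \cite{AJTT}.

\begin{lemma}\label{step}
If $g\equiv D_1\bmod2$ and $g\geq\gamma(D_1)+2$, then
$$\gamma\bigl(D_1+4\lfloor g^2/4\rfloor\bigr)\leq\gamma(D_1)+g+1 .$$
\end{lemma}

\begin{proof}
Let $F_1$ be globally generated, with invariant $D_1$ and $c_1=a\leq\gamma(D_1)$. A general section of $F_1((g-a)/2)$ vanishes on a $(-g)$-curve of degree $(D_1+g^2)/4$, cut out in degree $(g+a)/2$. Its parity is prescribed by $\alpha(F_1)$. Add a disjoint complete intersection of type $(\lfloor g/2\rfloor,\lceil g/2\rceil)$, and apply Lemma \ref{serre} with $s=(g+a)/2+\lceil g/2\rceil\geq g$.
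\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmEx} for $y\geq c^2/4$]
For $D$ large choose $g\equiv D\bmod2$ with $|g-\sqrt D|\leq1$, and put $D_1=D-4\lfloor g^2/4\rfloor$. Then $|D_1|\leq2\sqrt D+2$, so $\gamma(D_1)=O(D^{1/4})$. Lemma \ref{step} gives
$$\gamma(D)\leq\sqrt D+\gamma(D_1)+2 .$$
So \eqref{gamma} also holds as $D\to+\infty$. Applying it to $D_1$, we find
$$\gamma(D)\leq\sqrt D+\tfrac32D^{1/4}+O(1)\qquad(D\geq0).$$
If $c^2/4\leq y\leq c^2/2-c^{3/2}$, then $\sqrt D\leq c-2\sqrt c$. Hence $\gamma(D)\leq c-2$ for $c$ large, and a twist gives the required bundle.
\end{proof}

All the parts of Theorem \ref{Thm} are now established.

\section{Morphisms from $\Pt$ to $G(1,4)$.}\label{S:G}

The classifying map $G(1,4)\to BU(2)$ is $7$-connected. So the homotopy classes of maps $\Pt\to G(1,4)$ are the topological rank two bundles on $\Pt$. A globally generated rank two bundle is generated by five sections, so a class contains a morphism exactly when it has a globally generated structure. Thus, in the range of Theorem \ref{Thm} (1), \emph{every continuous map $\Pt\to G(1,4)$ is homotopic to a morphism}, while parts (2) and (3) give classes which contain none.

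The bundles of Theorem \ref{ThmEx} are ample, and Theorem \ref{Thm} (2) was proved for nef bundles. So $c^{5/3}$ is also the sharp threshold for ample bundles. Finally, a general section of one of these bundles vanishes on a smooth curve, which is connected by ampleness (\cite{La}, \S7.1). Hence for every $(c,y)$ as in Theorem \ref{Thm} (1) there is a smooth irreducible curve $C\subset\Pt$ of degree $y$ with $\omega_C\simeq\oc_C(c-4)$.

\end{document}
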